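\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathfrak F}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A Lefschetz alternative for several real characters]{A Lefschetz Alternative for Several Real Characters on Smooth Quasi-Projective Varieties}
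\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Lefschetz alternative for any finite number of real characters of the fundamental group of a smooth complex quasi-projective variety. Either some $j$-dimensional space of these characters, $j\ge1$, comes from a variety of dimension at most $j$, or the generic common level set of their primitives on the universal covering is nonempty and connected. After a real-oriented blowup of the boundary, every level set is connected. The dimension bound is optimal, and the case of one character is the theorem of Simpson and Y.~Liu. For a single form we also prove the alternative for all closed algebraic $1$-forms, with arbitrary poles and residues. The proofs combine plurisubharmonic perturbations with an o-minimal finiteness lemma that makes Morse theory possible when the critical values are dense.
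\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper extends the Lefschetz alternative of Simpson and Liu from one real character to several. Throughout, $X$ is a smooth connected complex quasi-projective variety, $\Gamma=\pi_1(X)$, and $\wt X$ is the universal covering. We state all results on $\wt X$. This loses nothing: if a primitive is defined on an intermediate covering $\widehat X$, then a level set in $\wt X$ is connected exactly when its image $L\subset\widehat X$ is connected and $\pi_1(L)\to\pi_1(\widehat X)$ is onto.

Each class in $H^1(X;\R)=\operatorname{Hom}(\Gamma,\R)$ is represented by the real part of a unique logarithmic $1$-form with purely imaginary residues. Our starting point is the following theorem, due to Simpson \cite{Sim} for projective $X$ and to Liu \cite[Theorem A]{Liu} in general.

\begin{theorem}[Simpson, Liu]\label{thm:liu}
Let $\chi:\Gamma\to\R$ be a nonzero character and $\omega$ the corresponding logarithmic form. Then either $\chi$ factors through an algebraic fibration of $X$ over an orbicurve, or every level set of a primitive of $\Re\omega$ on $\wt X$ is connected.
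\end{theorem}

Two problems are left open by this statement.

\smallskip
\noindent\emph{Question.} What is the alternative for a homomorphism $\Gamma\to\R^k$? For one form, can the restrictions on poles and residues be removed?
\smallskip

For one form, Corlette and Simpson \cite[Theorem 5.11]{CS} treat forms that extend holomorphically to a compactification. Zhou \cite{Zhou} works on weakly $1$-complete manifolds, and Rodr\'iguez-Guzm\'an \cite{Rod} considers logarithmic forms with ample normal crossings polar divisor. Rogov \cite{Rog} states a theorem for regular levels of logarithmic forms; that argument is discussed in the introduction of \cite{Liu}. For several holomorphic forms on a projective manifold, Katzarkov \cite[\S2]{Kat} formulated an alternative in which two forms either have a primitive with connected fibers or both come from a variety of dimension at most two. Eyssidieux \cite[\S5.1]{Eys} gave a Lefschetz argument for systems of holomorphic forms under nondegeneracy conditions along the components of their degeneracy locus.

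We regard a subspace $W\subset H^1(X;\R)$ as a real vector space of logarithmic forms. For $V\subset W$, let $\C V$ be the complex span of these forms, so that $\dim_\C\C V\le\dim_\R V$. The \emph{primitive} of $W$ is
\[
u:\wt X\to W^*,\qquad u(x)(\omega)=\Re\int_{x_0}^x\omega .
\]
Fix any smooth projective compactification $\bar X$ whose boundary $D$ has simple normal crossings (SNC). Let $K$ be its real-oriented blowup along $D$, a compact manifold with corners whose interior is $X$. The map $u$ extends to the universal covering $\wt K$.

\begin{mainthm}[Lefschetz alternative for several characters]\label{thm:A}
For every nonzero subspace $W\subset H^1(X;\R)$, one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are a nonzero subspace $V\subset W$ and a dominant morphism $f:X\to Y$, with connected general fiber, to a normal quasi-projective variety with
\[
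1\le\dim Y\le\dim_\C\C V ,
\]
such that the forms in $V$ are pulled back from $Y$ and the characters in $V$ factor through $\pi_1(Y)$.
\item Every fiber of $u:\wt K\to W^*$ is nonempty and connected. The level set $u^{-1}(t)\cap\wt X$ is nonempty and connected for all $t$ outside a countable union of compact subanalytic sets with empty interior, and for all $t$ if $X$ is projective or $\dim W=1$.
\end{enumerate}
\end{mainthm}

When $\dim W=1$, the variety $Y$ is a smooth curve and we recover Theorem~\ref{thm:liu}. When $W$ is a complex space of holomorphic forms, we obtain connectedness of the fibers of their holomorphic primitive (Corollary~\ref{cor:hol}). No assumption is made on the degeneracy locus of the forms or on their periods. The examples in \S\ref{ss:examples} show that the bound in (i) is optimal for every value of $\dim W$, that proper subspaces $V$ must be allowed, and that exceptional levels in $\wt X$ occur already for $\dim W=2$.

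The second question has an affirmative answer.

\begin{mainthm}[Arbitrary poles]\label{thm:B}
Let $\omega$ be a nonzero closed algebraic $1$-form on $X$. Then either $\omega$ is pulled back by a surjective morphism with connected general fiber onto a smooth curve, or every level set of a primitive of $\Re\omega$ on $\wt X$ is nonempty and connected.
\end{mainthm}

Neither proof uses Theorem~\ref{thm:liu}. We take from \cite{Sim} the Albanese quotient attached to a form, and from \cite{Liu} the use of the real-oriented blowup. Estimating Morse indices by Levi forms goes back to Andreotti--Frankel and Bott; see \cite{GM}. The main new difficulty is that, for several characters, the critical neighborhoods of \cite{Sim,Liu} cannot be chosen with a uniform width. A path being pushed towards a level set might then escape to infinity after infinitely many local modifications. Lemma~\ref{lem:chain} excludes this.

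\begin{remark}
We do not prove the common generalization of the two theorems to several closed algebraic forms with arbitrary poles or residues. The proof of Theorem~\ref{thm:A} needs $u$ to be locally bounded on $\wt K$, and this is what purely imaginary residues provide.
\end{remark}

Section~\ref{s:prelim} contains preliminaries. Section~\ref{s:one} proves Theorem~\ref{thm:B}, and shows the perturbation argument in its simplest form. Section~\ref{s:several} proves Theorem~\ref{thm:A}. Applications and examples are in Section~\ref{s:app}.

\section{Preliminaries on logarithmic forms and definable sets}\label{s:prelim}

\subsection{Quotients of the quasi-Albanese variety}

Let $G$ be the quasi-Albanese variety of $X$. Its invariant $1$-forms are identified with $\Omega=H^0(\bar X,\Omega^1(\log D))$; see \cite{Del,Fuj}. A \emph{quotient} will mean a group $A=G/B$ with $B$ a connected algebraic subgroup. There are countably many quotients, because $B$ is determined by the lattice $\pi_1(B)\subset\pi_1(G)$. We write $\psi_A:X\to A$ for the induced morphism, $Y_A$ for the closure of its image, and $\Omega_A\subset\Omega$ for the invariant forms on $A$. Every subset of $\Omega$ lies in $\Omega_A$ for a smallest quotient $A$: divide by the largest connected algebraic subgroup on which its elements vanish.

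\begin{lemma}\label{lem:subgroup}
Let $f:F\to A$ be a morphism from a smooth connected variety to a connected commutative algebraic group. Then $f(F)$ lies in a coset of a connected algebraic subgroup on which every invariant form $\omega$ with $f^*\omega=0$ vanishes.
\end{lemma}

\begin{proof}
For large $n$, the image of the map $F^{2n}\to A$ given by $\sum_i(f(x_i)-f(x_i'))$ is a connected algebraic subgroup. Such a form $\omega$ pulls back to zero under this map, so it vanishes on the subgroup.
\end{proof}

\subsection{Real-oriented blowups}

A \emph{model} is a projective SNC compactification $(\bar X',D')$ of a dense Zariski open set $X'\subset X$, with a morphism $\bar X'\to\bar X$ extending the inclusion. Its real-oriented blowup $K'$ is obtained by replacing each local equation $z_j$ of a boundary component by polar coordinates $r_j\ge0$, $\theta_j$. It is a compact real-analytic manifold with corners and maps to $K$. We put $\wt K'=K'\times_K\wt K$, and call its open faces \emph{strata}.

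The fields $r_j\partial_{r_j}$ and $\partial_{\theta_j}$, with the remaining coordinate fields, form a real frame of $T_{\bar X'}(-\log D')$. We call it the \emph{logarithmic frame}. At each point it spans the tangent space of the stratum through that point. If $\omega\in\Omega$ has purely imaginary residues, then $\Re\omega$ is locally a constant linear combination of the $d\theta_j$ plus the real part of a holomorphic form. Hence $u$ is real-analytic on $\wt K'$.

\subsection{Test functions}

On $\PP^n$ put $\ell=\log(|Z_0|^2/|Z|^2)\le0$. Its Levi form is minus the Fubini--Study form. Embed $\PP^n$ in a real Euclidean space by Hermitian projectors, and let $\mathcal P_m$ be the space of restrictions of polynomials of degree at most $3m$, where $m\ge1$. A \emph{test function} is a function
\[
\varphi=\mu_0\ell+p,\qquad \mu_0>0,\quad p\in\mathcal P_m,\quad p<0 .
\]
Test functions form an open cone in $\R\ell\oplus\mathcal P_m$. They are negative and tend to $-\infty$ along $\{Z_0=0\}$. Elements of $\mathcal P_m$ realize arbitrary $2$-jets at $m$ points, which gives the following.

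\begin{lemma}\label{lem:test}
Let $F\subset\PP^n$ have at most $m$ points. There are a neighborhood $\mathcal O$ of $F$ and a nonempty open cone of test functions that are strictly plurisubharmonic on $\mathcal O\setminus\{Z_0=0\}$.
\end{lemma}

We use plurisubharmonicity through the next observation.

\begin{lemma}\label{lem:index}
Suppose that, at a critical point, the Levi form of a real function is positive definite on a complex subspace $E$ of dimension $e$. Then its Hessian has at least $e$ positive eigenvalues.
\end{lemma}

\begin{proof}
The Hessian $q$ satisfies $q(v)+q(iv)>0$ for $0\ne v\in E$. A real subspace of $E$ on which $q\le0$ therefore contains no complex line, and so has dimension at most $e$.
\end{proof}

\subsection{Definable sets}

\emph{Definable} means definable with parameters in $\R_{\mathrm{an},\exp}$. This structure is o-minimal and has analytic cell decomposition \cite{DM}. From \cite{vdD} we use uniform finiteness, the inequality $\dim(\overline Z\setminus Z)<\dim Z$ for nonempty definable $Z$, and Hardt's theorem that a continuous definable map is trivial over each piece of some finite definable partition of its target. We also use the Marker--Steinhorn theorem \cite{MS}, in the following form.

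\begin{theorem}[Marker--Steinhorn]\label{thm:MS}
Let $(E_p)$ be a definable family of subsets of $\R^m$, let $(p_n)$ be a sequence of parameters, and let $\mathcal U$ be an ultrafilter on $\mathbb N$. Then
\[
\lim\nolimits_{\mathcal U}E_{p_n}=\{y\in\R^m: y\in E_{p_n}\text{ for $\mathcal U$-almost all }n\}
\]
is definable.
\end{theorem}

\begin{lemma}\label{lem:dim}
If $\dim E_{p_n}<e$ for all $n$, where $e\ge1$, then $\dim\lim_{\mathcal U}E_{p_n}<e$.
\end{lemma}

\begin{proof}
Otherwise some coordinate projection of the limit to $\R^e$ contains a box. The projections of the $E_{p_n}$ then contain products of $e$ arbitrarily large finite sets. This is impossible for a definable family of subsets of $\R^e$ with empty interior. Indeed, project to $\R^{e-1}$. The finite fibers have bounded cardinality, and the points with infinite fiber form a definable family of sets with empty interior, so the assertion follows by induction on $e$.
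\end{proof}

\section{Lefschetz alternative for a single closed one-form}\label{s:one}

The idea is to add a small test function to the primitive. This removes the bad fibers of the Albanese map and leaves only nondegenerate critical points, which a generic path can avoid.

\begin{proposition}\label{prop:one}
Let $A$ be a connected commutative algebraic group, and $\omega_A$ an invariant form that vanishes identically on no connected algebraic subgroup of positive dimension. Let $\psi:X\dashrightarrow A$ be a rational map with image of dimension at least two, such that $\omega=\psi^*\omega_A$ is regular on $X$. Then every level set of a primitive $u$ of $\Re\omega$ on $\wt X$ is nonempty and connected.
\end{proposition}

\begin{proof}
\emph{Step 1: the zeros of $\omega_A$.}
The group $A$ is an extension of an abelian variety by $(\C^*)^l\times\C^e$. The hypothesis on $\omega_A$ forces $e\le1$. Let $\bar A$ be the associated projective $(\PP^1)^{l+e}$-bundle. In a local trivialization,
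\[
\omega_A=\sum_{j=1}^l a_j\frac{dt_j}{t_j}+b\,dy+(\text{a holomorphic form on the base}),
\]
where $b\ne0$ if $e=1$ and the term $b\,dy$ is absent otherwise.

Let $\bar Y\subset\bar A$ be the closure of the image of $\psi$. Choose an embedding $\bar Y\subset\PP^n$ and a dense Zariski open set $X^0\subset X$ such that $Y=\bar Y\setminus\{Z_0=0\}$ is smooth and contained in $A$, and $\psi:X^0\to Y$ is a locally trivial topological fibration. This is possible by \cite[Corollaire 5.1]{Ver}. Let $\widehat Y\to\bar Y$ be an SNC compactification of $Y$. A Hermitian metric on its logarithmic tangent bundle gives a complete metric on $Y$.

We claim that $|\omega_A|$ is bounded below near each point $z\in\widehat Y$ over $\bar A\setminus A$. If $y(z)=\infty$, then $1/y$ is a unit times a nonconstant monomial in the boundary coordinates. Hence $|dy|\ge\mathrm{const}\cdot|y|\to\infty$, while the other terms are bounded. Otherwise $\omega_A$ is logarithmic near $z$, and the $t_j$ have a nonzero vector of orders $(n_j)$ along some boundary component through $z$. The residue there is $\sum a_jn_j$. It is nonzero, since $\omega_A$ does not vanish on the corresponding one-parameter subgroup. This proves the claim.

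Let $Z\subset\widehat Y$ be the set of points over $A$ where $\omega_A$ vanishes as a logarithmic form. By the claim, $Z$ is compact, and $|\omega_A|$ is bounded below outside any neighborhood of $Z$. Applying Lemma~\ref{lem:subgroup} to smooth pieces of $Z$ shows that its image $F\subset\bar Y$ is finite.

\emph{Step 2: perturbation.}
Take a test function $\varphi$ that is strictly plurisubharmonic near $F$, and put $\beta=\Re\omega_A+\eps\,d\varphi$ on $Y$. Since $d\varphi$ is bounded, for small $\eps>0$ the norm $|\beta|$ is bounded below outside a small neighborhood of $Z$. Inside that neighborhood $\omega_A$ is holomorphic, while $\varphi$ has a logarithmic pole along every boundary component. So $\beta$ does not vanish, as a logarithmic covector, at the boundary points there. Thus $|\beta|$ is bounded below outside a compact subset of $Y$, and $\varphi$ is strictly plurisubharmonic at the zeros of $\beta$.

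After a small generic change of $\varphi$, these zeros are nondegenerate, hence finite in number. By Lemma~\ref{lem:index}, a local primitive of $\beta$ has at least two positive Hessian eigenvalues at each of them.

\emph{Step 3: half-spaces.}
Let $\Phi$ be a primitive of $\beta$ on the universal covering of $Y$. The vector field $\nabla\Phi/(1+|\nabla\Phi|^2)$ is bounded, hence complete. If $\Phi$ is bounded along a forward trajectory, then the trajectory spends finite time outside any given neighborhood of the zeros of $\beta$ in $Y$, so it converges to a zero. The stable manifolds have codimension at least two, and a generic path misses them. By compactness, the flow carries such a path into $\{\Phi>b\}$ for any prescribed $b$.

Now let $x,x'\in\wt X$ satisfy $u>b$. After moving them slightly, join them by a path lying over $X^0$. Take $\eps$ so small that $u+\eps\varphi\circ\psi>b$ at both points. Project the path to $Y$, and normalize $\Phi$ to agree with $u+\eps\varphi\circ\psi$ along it. After a further small perturbation, the flow shows that the projected path is homotopic, with fixed endpoints, to one along which $\Phi>b$. Lift this homotopy through the fibration $X^0\to Y$, keeping the endpoints fixed. Since $\varphi<0$, we obtain a path from $x$ to $x'$ in $\{u>b\}$. Flowing a single generic point shows that this set is nonempty. Replacing $\omega$ by $-\omega$, we see that $\{u<b\}$ is also nonempty and connected.

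\emph{Step 4: level sets.}
The function $u$ is pluriharmonic and nonconstant, hence open. So $\{u\ge b\}$ and $\{u\le b\}$ are the closures of the sets above, and are connected. They are subcomplexes of a triangulation of the simply connected space $\wt X$. By Mayer--Vietoris, their intersection is nonempty and connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
On a dense affine open subset of $X$, the form $\omega$ is the pull-back of an invariant form on a connected commutative algebraic group; compare \cite{FW}. Indeed, the invariant forms on the universal vector extension $G^\natural$ of $G$ represent $H^1(X;\C)$, and $X\to G$ lifts to $G^\natural$ over an affine open set. There $\omega$ differs from the pull-back of an invariant form by the differential of a regular function, so the group $G^\natural\times\C$ will do. Divide by the largest connected algebraic subgroup on which the invariant form vanishes.

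If the image of $X$ in the quotient has dimension at least two, apply Proposition~\ref{prop:one}. Otherwise Stein factorization gives a dominant rational map $f$ to a smooth projective curve, with connected general fiber, such that $\omega=f^*\eta$. On a resolution of the indeterminacy of $f$, the pull-back of $\omega$ vanishes on every curve contracted to a point of $X$. As $\eta\ne0$, no such curve dominates the target. Hence $f$ is a morphism, and $\eta$ is regular on $f(X)$ because $f^*\eta$ is regular.
\end{proof}

\section{From one form to several characters}\label{s:several}

Fix $W$, and put $W_A=W\cap\Omega_A$ for each quotient $A$. We consider the condition
\begin{equation}\label{H}
\dim Y_A>\dim_\C\C W_A\quad\text{for every quotient $A$ with }W_A\ne0.\tag{H}
\end{equation}

\begin{theorem}\label{thm:main}
If \eqref{H} holds, every fiber of $u:\wt K\to W^*$ is nonempty and connected.
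\end{theorem}

The proof has the following steps.
\begin{enumerate}[label=(\arabic*)]
\item The superlevel sets of $-\log|u-t|^2$ are the preimages of balls centered at $t$. We push a path from the preimage of a large ball into that of a small one, moving it only a bounded distance.
\item If each single level can be passed by detours of bounded size, then so can a whole interval of levels (\S\ref{ss:chain} and \S\ref{ss:push}).
\item At a critical level we add a test function from a larger quotient $A$, and argue by induction on $\dim A$. When no larger quotient is needed, \eqref{H} provides two ascending directions, and the level can be passed locally (\S\ref{ss:refine} and \S\ref{ss:pass}).
\end{enumerate}

Choose an inner product on $W$ for which multiplication by $i$ is an isometry of $W\cap iW$, and identify $W^*$ with $W$. Then $u(\gamma x)=u(x)+\chi(\gamma)$ for a homomorphism $\chi:\Gamma\to W$. Let $d$ be the distance on $\wt K$ lifted from a Riemannian metric on $K$. Let $N_R(\cdot)$ denote the closed $R$-neighborhood in $\wt X$. Boundedness always refers to $d$, so a bounded set has compact closure in every $\wt K'$.

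\subsection{A bound for monotone chains}\label{ss:chain}

\begin{lemma}\label{lem:chain}
Let $B\subset\R^m$ be bounded, $E\subset\R^m$ finite, and $F:\R^m\times\R^q\to\R$ definable. There is an integer $N$ such that no $p\in\R^q$ and $y_0,\dots,y_N\in B$ satisfy
\[
y_{j+1}-y_j\in E,\qquad F(y_j,p)<F(y_{j+1},p)\qquad(0\le j<N).
\]
\end{lemma}

\begin{proof}
Suppose there are arbitrarily long such chains. Let $\Xi\subset\overline B^{\,\Z}$ be the set of sequences $(y_j)$ with $y_{j+1}-y_j\in E$ and the following property: for each $n$ there are $v_n\in\R^m$ and $p_n\in\R^q$ such that $F(y_j+v_n,p_n)$ is strictly increasing for $|j|\le n$.

For each $n$, this condition depends only on finitely many differences $y_{j+1}-y_j$. Hence $\Xi$ is compact. It is invariant under the shift, and it is nonempty because it contains any limit of longer and longer chains centered at $j=0$. By Birkhoff's recurrence theorem, it contains a sequence with $y_{j+n_i}\to y_j$ for all $j$, where $n_i\to+\infty$. The $y_j$ are distinct, so the set $O=\{y_j:j\ge0\}$ has no isolated point.

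Fix a nonprincipal ultrafilter $\mathcal U$. Write $y\prec y'$ if $F(y+v_n,p_n)<F(y'+v_n,p_n)$ for $\mathcal U$-almost all $n$. This relation is definable by Theorem~\ref{thm:MS}. The sets $I_j=\{y:y\prec y_j\}$ therefore belong to a definable family, and $I_j\cap O=\{y_0,\dots,y_{j-1}\}$.

Let $Z\supset O$ be a definable set of least possible dimension $e$. As $O$ is infinite, $e\ge1$. The sets
\[
Z_j=\overline{Z\setminus I_j}\setminus(Z\setminus I_j)
\]
belong to a definable family and have dimension less than $e$. For $0\le i<j$, the point $y_i$ lies in $I_j$ and is a limit of points of $O\setminus I_j$, so $y_i\in Z_j$. Thus $\lim_{\mathcal U}Z_j$ is a definable set containing $O$. By Lemma~\ref{lem:dim} its dimension is less than $e$, a contradiction.
\end{proof}

\subsection{Families of functions and their critical points}

\begin{definition}\label{def:family}
A \emph{family} $\F$ consists of the following data.
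\begin{enumerate}[label=(\alph*)]
\item A quotient $A$, a smooth dense Zariski open set $Y\subset Y_A$, and a model $(\bar X',D')$ with $X'=\psi_A^{-1}(Y)$. We require that $\psi_A$ extend to a morphism from $\bar X'$ to a projective compactification of $Y$, and that it be submersive on each stratum of $(\bar X',D')$ at all points over $Y$.
\item Real-analytic functions $h_1,\dots,h_q$ on $Y$ that separate points. Near each point of $K'$, the pull-back of each $h_i$ is the sum of a real-analytic function and a constant linear combination of the $\log r_j$.
\item A nonempty open set $\Lambda\subset\R^q$ such that, for $\lambda\in\Lambda$, the function $H_\lambda=\sum\lambda_ih_i$ is nonpositive and tends to $-\infty$ at infinity in $Y$.
\end{enumerate}
The \emph{trivial family} has $A=0$, $\bar X'=\bar X$ and $q=0$.
\end{definition}

We omit pull-backs from the notation. In coordinates centered at a point $x\in K'$,
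\begin{equation}\label{eq:H}
H_\lambda=(\text{real-analytic})+\sum_je_j\log r_j,\qquad e_j\ge0,
\end{equation}
and $x$ lies over $Y$ exactly when all $e_j$ vanish. So $e^{H_\lambda}$ extends continuously by zero. For $(t,\lambda)\in W\times\Lambda$, put
\[
\Phi=\Phi_{t,\lambda}=-\log|u-t|^2+H_\lambda,\qquad
S_c=\{x\in\wt X:\ |u-t|^2<e^{H_\lambda-c}\}.
\]
Thus $S_c$ is the open set $\{\Phi>c\}$ over $X'$, where the value $+\infty$ is allowed.

A \emph{critical point} is a point $x\in\wt K'$ over $Y$, with $u(x)\ne t$, at which the restriction of $\Phi$ to the stratum has zero differential. Its \emph{multiplier} is
\[
\xi=-2\,\frac{u(x)-t}{|u(x)-t|^2}\in W\setminus\{0\}.
\]
At $x$ we have
\begin{equation}\label{eq:dPhi}
d\Phi=\Re\xi+dH_\lambda,\qquad \nabla_t\Phi=-\xi,\qquad \partial_{\lambda_i}\Phi=h_i .
\end{equation}
The same definitions, and \eqref{eq:H}, make sense on any model dominating $\bar X'$.

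\begin{lemma}\label{lem:generic}
Fix a family, and either its model or a model dominating it. There are finitely many real-analytic functions $v_\nu$ on connected open subsets of $W\times\Lambda$, called \emph{branches}, such that the following hold for almost every $(t,\lambda)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The point $t$ is a regular value of $u$ on every stratum.
\item Every critical point $x$ extends, within its stratum, to a smooth family $x(\tau,\mu)$ of critical points of $\Phi_{\tau,\mu}$ for $(\tau,\mu)$ near $(t,\lambda)$. Their values are $v_\nu(\tau-\chi(\gamma),\mu)$ for some $\nu$ and $\gamma\in\Gamma$. Along this family, $\xi=-\nabla_\tau v_\nu$ and $h_i=\partial_{\mu_i}v_\nu$.
\item Two critical points with the same value have the same multiplier and the same image in $Y$. This also holds for critical points on two given models of this kind.
\item Let $A_\nu$ be the smallest quotient such that $\Omega_{A_\nu}$ contains $\Omega_A$ and all values of $\nabla_\tau v_\nu$. In \textup{(b)}, $A_\nu$ is also the smallest quotient whose forms include $\Omega_A$ and the multiplier of $x$.
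\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Sard's theorem. For (b), cover the covering space by the $\Gamma$-translates of finitely many relatively compact definable charts. Translating by $\gamma$ replaces $t$ by $t-\chi(\gamma)$, and $\Gamma$ is countable, so it suffices to treat one chart.

Decompose the definable set of triples $(x,t,\lambda)$ with $x$ critical into analytic cells, each contained in one stratum. Almost every parameter is a regular value of the projection of every cell, which gives the families $x(\tau,\mu)$. For each parameter, the critical values in the chart form a definable null set, hence a finite set. By analytic cell decomposition, outside a closed null set of parameters they are given by finitely many disjoint analytic graphs. These are the branches. Differentiate along $x(\tau,\mu)$. The derivative in $x$ vanishes, so \eqref{eq:dPhi} gives the formulas in (b).

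Two smooth functions have the same differential at almost every point where they agree. Apply this to the countably many pairs of translated branches. Part (c) follows from (b), since the $h_i$ separate points.

Finally, for each of the countably many quotients $A'$, the analytic map $\nabla_\tau v_\nu$ either takes all its values in $\Omega_{A'}$ or does so only on a null set. This gives (d).
\end{proof}

\subsection{Pushing paths through levels}\label{ss:push}

A \emph{replacement in $S_c$} of a path $\sigma$ is a path in $S_c$ that starts at $\sigma(0)$ if $\sigma(0)\in S_c$, and ends at $\sigma(1)$ if $\sigma(1)\in S_c$.

\begin{definition}
Let $\Sigma\subset\wt X$ be bounded and $L\ge1$. A level $c$ is \emph{$L$-passable on $\Sigma$} if there is $a<c$ such that every path $\sigma$ in $S_a\cap\Sigma$ has a replacement in $S_c$ contained in $N_L(\sigma)$.
\end{definition}

We say that $S_c$ is \emph{locally connected at} $x\in\wt K'$ if $x$ has arbitrarily small open neighborhoods whose intersections with $S_c$ are nonempty and connected.

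\begin{lemma}\label{lem:local}
Let $t$ be a regular value of $u$ on all strata of $\wt K'$. Suppose that $S_c$ is locally connected at every critical point of value $c$ in the closure $\overline\Sigma\subset\wt K'$. Then $c$ is $1$-passable on $\Sigma$.
\end{lemma}

\begin{proof}
Let $C=\{x\in\overline\Sigma:|u-t|^2\le e^{H_\lambda-c}\}$, a compact set. We first check that $S_c$ is locally connected at every $x\in C$. This is clear if the inequality is strict. If the two sides are equal and nonzero, then either $x$ is critical, or $\Phi$ is part of a coordinate system together with the $r_j$. If both sides vanish, use \eqref{eq:H} and the regularity of $t$. A positive multiple $s$ of $u-t$ is then part of a coordinate system in which
\[
S_c=\Bigl\{r_j>0\text{ for all }j,\quad |s|^2<\prod_j r_j^{e_j}\Bigr\}.
\]
Its intersection with a small box is connected, as one sees by contracting $s$ to $0$.

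Cover $C$ by finitely many open sets $O_l$ of $d$-diameter less than $1$, each having connected intersection with $S_c$. Fix a metric on $\wt K'$. Choose $\delta>0$ such that each ball of radius $4\delta$ centered on $C$ lies in some $O_l$. By compactness, for $a<c$ close to $c$ the set $S_a\cap\Sigma$ lies within distance less than $\delta$ of $C$.

Subdivide a path in $S_a\cap\Sigma$ by points $x_i$ at consecutive distances less than $\delta$. Since $C\subset\overline{S_c}$, there are points $x_i'\in S_c$ within $\delta$ of $x_i$, and we take $x_i'=x_i$ if $x_i\in S_c$. The points $x_i,x_i',x_{i+1}'$ lie in a common $O_l$. Joining $x_i'$ to $x_{i+1}'$ in $O_l\cap S_c$ gives the replacement.
\end{proof}

From now on we fix $M>0$. All constants may depend on $M$.

\begin{lemma}\label{lem:push}
For every family and every $L\ge1$ there is $R$ with the following property. Let $(t,\lambda)\in W\times\Lambda$, let $-M<a<b$, and let $\sigma$ be a path in $S_a$. If every level in $(a,b]$ is $L$-passable on $N_R(\sigma)$, then $\sigma$ has a replacement in $S_b$ contained in $N_R(\sigma)$.
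\end{lemma}

\begin{proof}
Choose finitely many definable coordinate boxes $U_i\subset\wt K$ of diameter at most $1$ whose $\Gamma$-translates cover $\wt K$. Call these translates \emph{tiles}. By Hardt's theorem with parameters, each tile $P$ has a finite set $\Delta(P)=\Delta(P;t,\lambda)\subset\R$ such that, for every tile $Q$, the function $\Phi|_{P\cap Q\cap\wt X'}$ is a trivial fibration over each interval of $\R\setminus\Delta(P)$. We can arrange that these sets depend definably on $(t,\lambda)$, that their elements are at most $\sup_P\Phi$, and that
\[
\Delta(\gamma U_i;t,\lambda)=\Delta(U_i;t-\chi(\gamma),\lambda).
\]

A \emph{chain} is a sequence of tiles $P_0,\dots,P_n$ with $d(P_j,P_{j+1})\le L$, together with numbers $a<c_0<\dots<c_{n-1}$ such that $c_j\in\Delta(P_j)$. For $j<n$, write $P_j=\gamma_jU_{i_j}$, and let $c_j$ be the $l_j$-th element of $\Delta(P_j)$. Since $c_j>-M$ and $H_\lambda\le0$, the tile $P_j$ contains a point where $|u-t|^2<e^M$. As $u$ is bounded on each $U_i$, the points
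\[
y_j=(t-\chi(\gamma_j),\,i_j,\,l_j)
\]
lie in a fixed bounded set. Their successive differences lie in a fixed finite set, and $c_j$ is a fixed definable function of $(y_j,\lambda)$. Lemma~\ref{lem:chain} gives $n\le N$, where $N$ depends only on the family, $L$ and $M$. Put $R=(N+1)(L+1)$.

For $s\in[a,b]$, let $\mathcal T_s$ be the set of final tiles of chains in which $P_0$ meets $\sigma$ and all $c_j\le s$. We allow $n=0$. These sets increase with $s$. The set $\mathcal T_b$ is finite, and its tiles lie within distance $R$ of $\sigma$. Let $J$ be the set of $s\in[a,b]$ for which there is a path in $S_s$, covered by $\mathcal T_s$, that shares those endpoints of $\sigma$ which lie in $S_b$. Then $a\in J$. If $s\in J$ and $s<b$, all slightly larger numbers are in $J$, because paths are compact. So it suffices to show that $s=\sup J$ belongs to $J$.

Suppose it does not. Choose $s'\in J$ so close to $s$ that passability of $s$ applies to paths in $S_{s'}$, and that no $\Delta(P)$ with $P\in\mathcal T_b$ meets $[s',s)$. Divide the path belonging to $s'$ into pieces contained in tiles $Q_1,\dots,Q_m\in\mathcal T_{s'}$. Call the $i$-th piece \emph{ordinary} if $s\notin\Delta(Q_i)$. In that case
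\[
S_s\cap Q_i\cap Q\hookrightarrow S_{s'}\cap Q_i\cap Q
\]
is a homotopy equivalence for every tile $Q$, including $Q=Q_i$. By inserting excursions inside the intersections of consecutive tiles, we may therefore assume that the endpoints of all ordinary pieces lie in $S_s$. We can then replace each ordinary piece by a path in $S_s\cap Q_i$.

If the $i$-th piece is not ordinary, the chain ending at $Q_i$ can be extended by the number $s$. So every tile within distance $L$ of $Q_i$ belongs to $\mathcal T_s$. Apply passability of $s$ to each maximal run of such pieces. The replacements are covered by $\mathcal T_s$, and they fit together with the ordinary pieces. Hence $s\in J$, a contradiction.
\end{proof}

\subsection{Refinement of a family}\label{ss:refine}

Let $\F$ be a family, and let $A'$ be a quotient with $\Omega_A\subset\Omega_{A'}$. We construct a family $\F'$ with quotient $A'$, called a \emph{refinement}.

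Let $\bar Y'$ be a projective compactification of $Y_{A'}$. Blow up $\bar X'$ inside its boundary so that $\psi_{A'}$ becomes a morphism to $\bar Y'$. By generic smoothness, there is an embedding $\bar Y'\subset\PP^n$ such that $Y'=\bar Y'\setminus\{Z_0=0\}$ is smooth, lies in $A'$, maps into $Y$, and has all strata submersive over it. Further blowups over $\{Z_0=0\}$ give a model $(\bar X'',D'')$ with $X''=\psi_{A'}^{-1}(Y')$.

For $y\in Y$ and $\xi\in\Omega$, let $F(y,\xi)\subset\bar X''$ be the set of points $z$ over $y$ at which $\xi$ vanishes on
\[
\ker\bigl(d\psi_A:T_{\bar X''}(-\log D'')_z\to T_yY\bigr).
\]
The sets $\psi_{A'}(F(y,\xi))\subset\bar Y'$ are the fibers of a constructible set over $Y\times\Omega$. Hence there is $m\ge1$ bounding the cardinality of those that are finite. To define $\F'$, add $\ell$ and a basis of $\mathcal P_m$ to the functions $h_i$. Take as parameters the pairs $(\lambda,\varphi)$ with $\lambda\in\Lambda$ and $\varphi$ a test function. The conditions of Definition~\ref{def:family} hold, and the functions of $\F'$ are $\Phi_{t,\lambda}+\varphi$.

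\begin{lemma}\label{lem:finite}
If $A'$ is the smallest quotient whose forms include $\Omega_A$ and $\xi$, then $\psi_{A'}(F(y,\xi))$ is finite.
\end{lemma}

\begin{proof}
Write $A'=G/B'$. Let $z\in F(y,\xi)$, and let $\{z_j=0\}$ be a boundary component through $z$. Since $\psi_A$ is holomorphic at $z$ with values in $A$, the logarithmic vector $z_j\partial_{z_j}$ lies in $\ker d\psi_A$ at $z$. Therefore $\xi$ and all forms in $\Omega_A$ have zero residue along this component.

The map from $X$ to the abelian quotient of $G$ extends over the boundary. So the meridian of the component is represented in $\pi_1(G)$ by a homomorphism $\C^*\to G$. The forms $\xi$ and $\Omega_A$ vanish on its image, which thus lies in $B'$. It follows that all forms in $\Omega_{A'}$ are holomorphic near $z$, and so $\psi_{A'}$ maps a neighborhood of $z$ into $A'$.

Now decompose $F(y,\xi)$ into finitely many smooth connected varieties, each contained in a stratum. Their tangent vectors lift to $\ker d\psi_A$, so $\xi$ and $\Omega_A$ vanish on them. These forms vanish simultaneously on no positive-dimensional connected algebraic subgroup of $A'$. By Lemma~\ref{lem:subgroup}, each piece maps to a point.
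\end{proof}

\subsection{Passing the critical levels}\label{ss:pass}

Assume \eqref{H}. Call a critical point \emph{convex} if $H_\lambda$ is strictly plurisubharmonic near its image in $Y$. For the trivial family $Y$ is a point, and every critical point is convex.

\begin{lemma}\label{lem:basic}
Let $(t,\lambda)$ satisfy Lemma~\ref{lem:generic}. Let $x\in\wt K'$ be a convex critical point of value $c$ whose multiplier lies in $\Omega_A$. Then $S_c$ is locally connected at $x$.
\end{lemma}

\begin{proof}
Put $V=W_A$, which is nonzero because it contains the multiplier. Write $u=(u',u'')$ and $t=(t',t'')$ according to $W=V\oplus V^\perp$. Then $u''(x)=t''$, and near $x$ the map $u'$ is pulled back from $Y$. Let $y=\psi_A(x)$.

\emph{A product structure.}
By Lemma~\ref{lem:generic}(d), the branch $v_\nu$ through $x$ has $\nabla_\tau v_\nu\in V$ everywhere. So it is locally independent of $\tau''$, and so are its derivatives $\partial_{\mu_i}v_\nu$. Vary only $\tau''$ in the family $x(\tau,\mu)$. By Lemma~\ref{lem:generic}(b), its image in $Y$ stays equal to $y$. Its multiplier stays in $V$, which means that $u''(x(\tau,\lambda))=\tau''$. Since $\psi_A$ is submersive on the stratum of $x$, so is $(\psi_A,u'')$. Consequently $\wt K'$ is, near $x$, the product of an open subset of $Y\times V^\perp$ with a coordinate box with corners. The function $\Phi$ is pulled back from
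\[
\Phi_0(\,\cdot\,,w)=-\log\bigl(|u'-t'|^2+|w-t''|^2\bigr)+H_\lambda ,
\]
which has a critical point at $(y,t'')$.

\emph{Two ascending directions.}
Put $s=u'(y)-t'\in V\setminus\{0\}$, and let $\mathrm{pr}:V\to V\cap iV$ be the orthogonal projection. The real-linear map
\[
\theta(\omega)=\langle s,\omega\rangle-i\langle s,i\,\mathrm{pr}\,\omega\rangle
\]
is complex-linear on $V\cap iV$, so it extends to an element $\theta\in(\C V)^*$. Let $E\subset T_yY$ be the preimage of $\C\theta$ under the evaluation map $T_yY\to(\C V)^*$. By \eqref{H},
\[
\dim_\C E\ge\dim Y-\dim_\C\C V+1\ge2 .
\]

Consider a holomorphic disc through $y$ whose tangent vector evaluates to $\theta$. Along it $u'$ is harmonic, and its two partial derivatives at the origin are $s$ and a vector $s^*$ with $\langle s^*,\omega\rangle=\langle s,i\,\mathrm{pr}\,\omega\rangle$. By our choice of inner product, $|s^*|\le|s|$. Hence at the origin
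\[
\Delta\log|u'-t'|^2
=2\,\frac{|s|^2+|s^*|^2}{|s|^2}-4\,\frac{|s|^4+\langle s,s^*\rangle^2}{|s|^4}\le0 .
\]
The Levi form of $-\log|u'-t'|^2$ depends only on the evaluation of the tangent vector, so it is nonnegative on $E$. Since $x$ is convex, the Levi form of $\Phi_0(\,\cdot\,,t'')$ is positive definite on $E$. By Lemma~\ref{lem:index}, the Hessian of $\Phi_0$ has at least two positive eigenvalues.

By the Morse lemma with parameters, there are coordinates $(p,w)$ with $p\in\R^2$ in which $\Phi_0=c+|p|^2+g(w)$ and $g(0)=0$. Take a box $|p|<\delta$, $|w|<\delta'$ on which $|g|<\delta^2/2$. In it, the set $\{\Phi_0>c\}$ is nonempty and connected: each of its points can be moved, with $w$ fixed and $|p|$ increasing, into the connected region $|p|^2>\delta^2/2$. The product structure finishes the proof.
\end{proof}

\begin{proposition}\label{prop:pass}
For every family there is $L\ge1$ such that, for almost every $(t,\lambda)$, the value $c$ of any convex critical point with $c>-M$ is $L$-passable on every bounded set.
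\end{proposition}

\begin{proof}
We use descending induction on $\dim A$. For each of the finitely many branches with $A_\nu\ne A$, choose a refinement $\F_\nu$ with quotient $A_\nu$. There are no such branches if $A=G$. Let $L_\nu$ be the constant given by induction, and let $R_\nu$ be the constant of Lemma~\ref{lem:push} for $\F_\nu$ and $L_\nu$. We show that $L=1+\max_\nu R_\nu$ works, the empty maximum being $0$.

Take $(t,\lambda)$ satisfying Lemma~\ref{lem:generic} for the functions of $\F$, both on its own model and on the models of all $\F_\nu$. By Fubini's theorem we may also require that, for almost every test function $\varphi$, the parameter $(t,\lambda,\varphi)$ satisfy the present proposition for $\F_\nu$.

Let $c>-M$ be the value of a convex critical point with branch $v_\nu$, multiplier $\xi$ and image $y\in Y$. All critical points of value $c$ have this multiplier and this image. If $A_\nu=A$, Lemmas~\ref{lem:basic} and~\ref{lem:local} show that $c$ is $1$-passable.

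Suppose that $A_\nu\ne A$, and use the notation of \S\ref{ss:refine} for $\F'=\F_\nu$. By Lemmas~\ref{lem:generic}(d) and~\ref{lem:finite}, the set $F=\psi_{A'}(F(y,\xi))$ has at most $m$ points. By Lemma~\ref{lem:test}, we can choose $\eps_n\downarrow0$ and test functions $\varphi_n$, converging to a test function, with two properties. All $\varphi_n$ are strictly plurisubharmonic on a fixed neighborhood of $F$, off the polar hyperplane, and each $(t,\lambda,\eps_n\varphi_n)$ satisfies the proposition for $\F'$. Put $\Phi_n=\Phi+\eps_n\varphi_n$. Let $\Sigma$ be bounded, and put $\Sigma'=N_{R_\nu+1}(\Sigma)$.

\smallskip
\noindent\emph{Claim. There is $\eta>0$, with $c-\eta>-M$, such that for all large $n$ every critical point of $\Phi_n$ in $\overline{\Sigma'}\subset\wt K''$ with value in $[c-\eta,c]$ is convex.}
\smallskip

If not, then along a subsequence there are nonconvex critical points $x_n\to x\in\wt K''$ with $\Phi_n(x_n)\to c$. Use coordinates centered at $x$. The differential $d\Phi_n$ vanishes on the logarithmic frame at $x_n$, and $d(H_\lambda+\eps_n\varphi_n)$ is bounded on this frame. If $u(x)=t$, the regularity of $t$ would make $d\log|u-t|^2$ unbounded on the frame at the points $x_n$. Hence $u(x)\ne t$, and $\log|u-t|^2$ is analytic near $x$.

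Let $e_j\ge0$ and $e_{j,n}\ge0$ be the coefficients of $\log r_j$ in $H_\lambda$ and in $\varphi_n$. For each $j$, either all $e_{j,n}$ vanish or they converge to a positive number. The equation $r_j\partial_{r_j}\Phi_n(x_n)=0$ gives
\[
e_j+\eps_ne_{j,n}=O(r_j(x_n)).
\]
Thus every $e_j$ is zero, so $x$ lies over $Y$. Moreover $r_j(x_n)\ge\mathrm{const}\cdot\eps_n$ whenever $e_{j,n}\ne0$, and therefore $\eps_n\varphi_n(x_n)\to0$. Also $\eps_nd\varphi_n\to0$ on the frame. It follows that $x$ is a critical point of $\Phi$ on $\wt K''$ with value $c$.

By Lemma~\ref{lem:generic}(c), $x$ has multiplier $\xi$ and lies over $y$. By \eqref{eq:dPhi}, the form $\Re\xi$ vanishes on the complex subspace $\ker d\psi_A$ of the logarithmic tangent space, and hence so does $\xi$. So $x$ maps into $F(y,\xi)$, and $\psi_{A'}(x_n)$ tends to a point of $F$. For large $n$, the function $\varphi_n$ is strictly plurisubharmonic near $\psi_{A'}(x_n)$. The pull-back of $H_\lambda$ is plurisubharmonic there, since $\psi_A(x_n)\to y$. Then $x_n$ is convex, which proves the claim.

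For large $n$, every level in $(c-\eta,c]$ is now $L_\nu$-passable on $\Sigma'$ for $\Phi_n$. Indeed, if the level has a critical point in $\overline{\Sigma'}$, use the claim and the induction hypothesis. If it has none, use Lemma~\ref{lem:local}.

Let $\sigma$ be a path in $S_{c-\eta}\cap\Sigma$. Move it by less than $1$, within $S_{c-\eta}$, to a path $\sigma_1$ that avoids the preimage of the subvariety $X\setminus X''$. Any endpoint lying in $S_c$ is moved along a short path in $S_c$. Since $\eps_n\varphi_n\to0$ uniformly on $\sigma_1$, for large $n$ this path lies in $\{\Phi_n>c-\eta\}$, and those endpoints lie in $\{\Phi_n>c\}$. Lemma~\ref{lem:push} gives a replacement of $\sigma_1$ in $\{\Phi_n>c\}$ contained in $N_{R_\nu}(\sigma_1)$. As $\varphi_n<0$, it lies in $S_c$. Adding the short paths at the ends, we see that $c$ is $(R_\nu+1)$-passable on $\Sigma$.
\end{proof}

\subsection{From generic centers to every level set}

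\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the trivial family, $S_b$ is the preimage in $\wt X$ of the open ball of radius $e^{-b/2}$ centered at $t$. Apply Proposition~\ref{prop:pass} to the critical levels and Lemma~\ref{lem:local} to the others. Lemma~\ref{lem:push} then gives, for each $M$, a constant $R$ with the following property. For almost every $t$ and all $b>a>-M$, every path $\sigma$ in $S_a$ has a replacement in $S_b$ contained in $N_R(\sigma)$. The constant $R$ depends on neither $t$ nor $b$.

Let $t\in W$ be arbitrary, and let $x,x'\in\wt K$ lie over $t$. Choose points $x_n\to x$ and $x_n'\to x'$ in $\wt X$, joined by paths $\sigma_n\subset\wt X$ in a fixed bounded set. Take $M$ so large that $|u-t|+1<e^{(M-1)/2}$ on this set. Choose centers $t_n\to t$ having the property above, and radii $\delta_n\to0$ larger than $|u(x_n)-t_n|$ and $|u(x_n')-t_n|$. For large $n$ we obtain paths from $x_n$ to $x_n'$ along which $|u-t_n|<\delta_n$, all contained in a fixed compact subset of $\wt K$. A Hausdorff limit of these paths is a connected subset of $u^{-1}(t)$ containing $x$ and $x'$. The same argument, applied to a constant path, shows that $u^{-1}(t)$ is nonempty.
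\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that \eqref{H} fails for $A$, and put $V=W_A$. Let $Y$ be the normalization of $Y_A$ in the algebraic closure of $\C(Y_A)$ in $\C(X)$. Then $\psi_A$ factors through a dominant morphism $X\to Y$ with connected general fiber. The forms and characters in $V$ come from $A$, hence from $Y$. Since $V\ne0$, we have $\dim Y\ge1$. This is (i).

Suppose that \eqref{H} holds. Theorem~\ref{thm:main} gives the first assertion of (ii), and $K=X$ if $X$ is projective. The points where $u$ is not submersive on its stratum form a closed subanalytic set. By Sard's theorem, its image is a countable union of compact subanalytic sets with empty interior. For $t$ outside this union, the fiber in $\wt K$ is a nonempty connected manifold with corners. Its interior $u^{-1}(t)\cap\wt X$ is therefore nonempty and connected. Finally, if $\dim W=1$, apply Proposition~\ref{prop:one} to the smallest quotient $A$ with $W\subset\Omega_A$; here $\dim Y_A\ge2$ by \eqref{H}.
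\end{proof}

\section{Applications and examples}\label{s:app}

\subsection{Holomorphic forms and non-closed subgroups}

The first consequence extends the complex version of Simpson's theorem to any number of forms.

\begin{corollary}\label{cor:hol}
Let $X$ be projective, let $E\subset H^0(X,\Omega_X^1)$ be a nonzero complex subspace, and let $g:\wt X\to\operatorname{Hom}_\C(E,\C)$ be its holomorphic primitive. Then either some nonzero complex subspace $V\subset E$ is pulled back from a normal projective variety of dimension at most $\dim_\C V$, or $g$ is surjective with connected fibers.
\end{corollary}

\begin{proof}
Take $W=E$, regarded as a real vector space. The maps $u$ and $g$ have the same fibers, and each $W_A$ is a complex subspace. The statement follows from the proof of Theorem~\ref{thm:A}.
\end{proof}

The next statement is an analogue, for non-closed subgroups, of the connectedness theorems of Barth and Debarre for subvarieties of abelian varieties; see \cite{Deb}. For complex subspaces, the existence of intersection points was studied by Gallinaro \cite{Gal}.

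\begin{corollary}\label{cor:ab}
Let $X$ be projective, and let $\psi:X\to A$ be a morphism to a simple abelian variety that is surjective on fundamental groups. Let $\mathfrak l\subsetneq\operatorname{Lie}A$ be a real subspace with
\[
\operatorname{codim}_\C(\mathfrak l\cap i\mathfrak l)<\dim\psi(X).
\]
Then, for every $a\in A$, the space $\{(x,v)\in X\times\mathfrak l:\psi(x)=a+\exp v\}$ is nonempty and connected.
\end{corollary}

\begin{proof}
Let $W$ consist of the pull-backs of the invariant forms whose real part vanishes on $\mathfrak l$. Then $\dim_\C\C W\le\operatorname{codim}_\C(\mathfrak l\cap i\mathfrak l)$. Suppose a nonzero element of $W$ vanishes on a connected algebraic subgroup $B\subset G$. Since $A$ is simple, $B$ maps to zero in $A$, so $\dim Y_{G/B}\ge\dim\psi(X)$. Hence \eqref{H} holds. The space in the statement is a level set in the connected covering $X\times_A\operatorname{Lie}A$, so it is the image of a level set in $\wt X$.
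\end{proof}

\subsection{Sharpness of the alternative}\label{ss:examples}

\begin{example}[The dimension bound]
Let $k\ge1$, and let $A=\C^k/(\Z^k+\tau\Z^k)$ be a simple principally polarized abelian variety. The theta function
\[
\theta_m(z)=\sum_{n\in\Z^k}\exp\bigl(\pi i\,m\,n^T\tau n+2\pi i\,m\,n^Tz\bigr)
\]
is a section of the $m$-th power of the polarization. It tends to $1$ uniformly on $\R^k$ as $m\to\infty$. Take $m$ large and even, and take a nearby section $s$ with smooth divisor. Let $X\to A$ be the double cover $w^2=s$, and let $W$ be spanned by the classes of $\Im dz_1,\dots,\Im dz_k$.

In the connected covering $\{w^2=s(z)\}\subset\C\times\C^k$ of $X$, the level sets are the preimages of the planes $\R^k+it$. For all small $t$, the function $s$ is close to $1$ on this plane, so the level set has two components. Thus (ii) fails. By Lemma~\ref{lem:subgroup} and the simplicity of $A$, no nonzero form in $W$ is pulled back from a variety of dimension less than $k$. So (i) holds only with $V=W$ and $\dim Y=k=\dim_\C\C W$. The inequality in (i) cannot be made strict.
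\end{example}

\begin{example}[Proper subspaces]
Let $X=C\times A$, where $C$ is a compact curve of genus at least two and $A$ is a simple abelian variety of dimension at least two. Let $W$ be spanned by a nonzero form on $C$ and a nonzero form on $A$. A regular level set of the first primitive on $\wt C$ is disconnected. Indeed, the fundamental group of a connected $1$-manifold cannot surject onto the nonabelian kernel of the character. Hence (ii) fails. By Lemma~\ref{lem:subgroup}, the two forms are not pulled back together from a variety of dimension less than $\dim X\ge3$. So (i) holds only for a proper subspace of $W$.
\end{example}

\begin{example}[Exceptional levels]
Let $\omega$ be a nonzero holomorphic form on a simple abelian surface. Blow up the origin. Then remove the point where the exceptional curve meets the strict transform of the local leaf of $\omega$ through the origin, and call the result $X$. The space $W=\C\omega$ has real dimension two and satisfies \eqref{H}. Each lift of the punctured exceptional curve to $\wt X$ is a connected component of its level set, and that level set also contains points off the exceptional curves. So the exceptional values of $t$ in Theorem~\ref{thm:A}(ii) cannot be omitted when $\dim W=2$.
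\end{example}

\end{document}
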